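\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Singular solutions with measurable nonlinearities]{Symmetry and monotonicity of singular solutions to $p$-Laplace equations with measurable nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove symmetry and monotonicity for positive solutions of $-\Delta_pu=f(u)$ that vanish on the boundary of a Steiner symmetric domain and may be singular on a subset of the symmetry hyperplane of zero $p$-capacity. The result holds for all $p>1$ and all nonnegative, locally bounded Borel functions $f$. Sign-changing $f$ are allowed under a one-sided condition at each level. Neither boundary regularity nor a growth condition is needed.
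\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\tag{$\mathcal P_\Gamma$}\label{P}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Omega\setminus\Gamma,\\
u>0&\text{in }\Omega\setminus\Gamma,\\
u=0&\text{on }\partial\Omega\setminus\Gamma.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded open set, $n\ge2$, $1<p<\infty$, and $f:[0,\infty)\to\R$ is a Borel function that is bounded on bounded sets. Nothing is prescribed about the behaviour of $u$ near the compact set $\Gamma\subset\overline\Omega$.

\begin{defn}\label{def}
A solution of \eqref{P} is a function $u\in C(\overline\Omega\setminus\Gamma)\cap W^{1,p}_{\rm loc}(\Omega\setminus\Gamma)$, positive in $\Omega\setminus\Gamma$ and zero on $\partial\Omega\setminus\Gamma$, such that
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f(u)\varphi\,dx\qquad\text{for all }\varphi\in C^1_c(\Omega\setminus\Gamma).
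\end{equation}
\end{defn}

Solutions belong to $C^{1,\alpha}_{\rm loc}(\Omega\setminus\Gamma)$ by \cite{DB,T}. Writing $x=(x_1,x')$, we ask whether a symmetry of $\Omega$ in the $x_1$-direction forces
\begin{equation}\tag{$\mathcal S$}\label{S}
\begin{cases}
u(-x_1,x')=u(x_1,x')&\text{in }\Omega\setminus\Gamma,\\
\partial_1u>0&\text{in }\Omega\cap\{x_1<0\}\cap\{\nabla u\ne0\}.
\end{cases}
\end{equation}
In particular, \eqref{S} makes $u$ nondecreasing in $x_1$ in the left half of $\Omega$.

For Lipschitz $f$ and $\Gamma=\emptyset$, such results come from the moving plane method. See \cite{GNN,BN} for $p=2$, \cite{DP} for $1<p<2$, and \cite{DS1} for $p>2$ and positive $f$. Singular sets of zero capacity were treated for $p=2$ in \cite{Sci,EFS}. Esposito, Montoro and Sciunzi \cite{EMS} then considered \eqref{P} in smooth convex domains, with $f$ positive and locally Lipschitz. For $p>2$ they assume that $\Gamma\subset\Omega\cap\{x_1=0\}$ has zero $p$-capacity. For $p<2$ they also need $f$ to behave like a subcritical power at infinity, and $\Gamma$ to be a point or to lie in a submanifold of dimension at most $n/2$.

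Biagi, Esposito, Montoro and Vecchi \cite{BEMV} removed these two extra conditions for $p>\frac{2n+2}{n+2}$ and positive $f\in C^1$, and indicated how to reach $p\ge\frac{2n}{n+2}$. Their result also covers systems and gradient terms, which we do not consider. The submanifold condition is still present for $p<2$ in the recent work \cite{EMSV} on the whole space. Our first theorem covers every $p$ and assumes no continuity of $f$.

\begin{thm}\label{main}
Let $1<p<\infty$, and let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Let $\Gamma\subset\overline\Omega\cap\{x_1=0\}$ be compact with zero $p$-capacity. If $f\ge0$, then every solution of \eqref{P} satisfies \eqref{S}. If $f(s)>0$ for all $s>0$, then moreover $\partial_1u>0$ almost everywhere in $\Omega\cap\{x_1<0\}$.
\end{thm}

This contains Theorems 1.1 and 1.2 of \cite{EMS}. The boundary may be irregular, and $\Gamma$ may touch it. The capacity assumption cannot be relaxed for any $\Gamma\subset\Omega$; see Remark \ref{remcap}.

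When $f$ changes sign, symmetry can fail even for $\Gamma=\emptyset$. We say that $f$ satisfies $(H_m)$ at the level $m>0$ if at least one of the integrals
\[
\int_{0}\frac{dt}{t+\big(\int_m^{m+t}f^-\,ds\big)^{1/p}},\qquad
\int_{0}\frac{dt}{t+\big(\int_{m-t}^{m}f^+\,ds\big)^{1/p}}
\]
diverges at $t=0$, where $f^\pm=\max\{\pm f,0\}$.

\begin{thm}\label{mainbis}
Let $p$, $\Omega$ and $\Gamma$ be as in Theorem \ref{main}, and let $u$ solve \eqref{P}, with no sign condition on $f$. If $(H_m)$ holds for every $m>0$, then $u$ satisfies \eqref{S}.

More precisely, if \eqref{S} fails, then there are a level $m>0$ at which $(H_m)$ fails and a ball $B'\subset\R^{n-1}$ such that each line $\R\times\{x'\}$, $x'\in B'$, contains a point where $u=m$ and $\nabla u=0$.
\end{thm}

Condition $(H_m)$ holds if $f(s)\ge-C(s-m)^{p-1}$ for $s$ slightly above $m$, or if $f(s)\le C(m-s)^{p-1}$ for $s$ slightly below $m$. For continuous $f$ it therefore concerns only the zeros of $f$. For $1<p\le2$, every locally Lipschitz $f$ is admissible. The exponent $p-1$ is optimal; see Remark \ref{remexp}.

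The results we know for non-Lipschitz $f$ assume $\Gamma=\emptyset$. In a ball, radial symmetry was proved for discontinuous nonnegative $f$ in \cite{Lions,Serra}, and for continuous $f$ under one-sided conditions like $(H_m)$ in \cite{BT}. For continuous $f$, Brock \cite{Br} obtained a local form of symmetry by continuous Steiner symmetrization; see also \cite{DF,DFM}. As far as we know, our theorems are new even for $\Gamma=\emptyset$.

The proof does not move planes. From Brock we take the idea of sliding the intervals that form the superlevel sets of $u$ on each line, and Lemma \ref{local} is the analogue of his local symmetry. His deformation, however, also displaces the peaks at the singular set. We replace it by a discrete rearrangement, a relative of polarization \cite{BS}. It permutes the values of $u$ along the orbits of a reflection group, preserves the energy exactly, and leaves the high levels fixed. The singular set is then handled by capacity cut-offs, as in \cite{Sci,EMS}. To pass from local to global symmetry we use the inverse function of $u$ and unique continuation. Both tools were applied to non-Lipschitz symmetry problems by Dolbeault, Felmer and Monneau \cite{DF,DFM}.

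Section \ref{tech} develops these tools, and Section \ref{proofs} derives the two theorems from them.

\section{Some technical results}\label{tech}

{\bf Notation.} We write $T_\lambda=\{x_1=\lambda\}$, $R_\lambda(x)=(2\lambda-x_1,x')$ and $u_\lambda=u\circ R_\lambda$. The median of three numbers is denoted by $\med$. A \emph{line} always means a line parallel to $e_1$. The standing assumptions are the following.

$(A_\Omega)$ If $(x_1,x')\in\Omega$ and $|t|\le|x_1|$, then $(t,x')\in\Omega$.

$(A_\Gamma)$ $\Gamma=\{0\}\times\Gamma'$ is compact and has zero $p$-capacity. That is, there are $\eta_k\in C_c^\infty(\R^n)$ with $0\le\eta_k\le1$, $\eta_k=1$ near $\Gamma$, and $\eta_k\to0$ in $W^{1,p}(\R^n)$.

For $p<n$ this is equivalent to the definition in \cite{EMS}, and for $p>n$ it means $\Gamma=\emptyset$. We may assume that the $\eta_k$ are supported in a fixed ball and tend to $0$ a.e. Since $\mathcal H^{n-1}(\Gamma')\le\int|\partial_1\eta_k|\to0$, the set
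\[
\cC=\R\times(\R^{n-1}\setminus\Gamma')
\]
is open, dense and of full measure. We fix a solution $u$ and extend it by zero, so that $u\in C(\R^n\setminus\Gamma)$.

\begin{lem}\label{test}
We have $u\in W^{1,p}_{\rm loc}(\R^n\setminus\Gamma)$. Moreover, \eqref{weak} holds for every continuous $\varphi\in W^{1,p}(\R^n)$ that vanishes outside $\Omega$ and near $\Gamma$.
\end{lem}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\R^n\setminus\Gamma)$. The function $(u-\varepsilon)^+\zeta^p$ has compact support in $\Omega\setminus\Gamma$. Testing with it and using Young's inequality gives
\[
\int_{\{u>\varepsilon\}}\zeta^p|\nabla u|^p\le C\int_\Omega\big(u^p|\nabla\zeta|^p+|f(u)|u\zeta^p\big).
\]
Letting $\varepsilon\to0$ proves the first claim. For the second, test with $(|\varphi|-\varepsilon)^+\sgn\varphi$ and let $\varepsilon\to0$.
\end{proof}

We next introduce the hodograph transform. Let $w$ be of class $C^1\cap W^{2,2}$ near a point $z$ with $\nabla w(z)\ne0$. Take orthonormal coordinates $(y,t)\in\R^{n-1}\times\R$ with the $t$-axis along $\nabla w(z)$, and define $h$ by $w(y,h(y,s))=s$. Then $h\in C^1\cap W^{2,2}$, $h_s>0$, and $\nabla w=(-\nabla_yh,1)/h_s$. Put
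\[
P(\zeta,\sigma)=\tfrac1p(1+|\zeta|^2)^{p/2}\sigma^{1-p},\qquad\zeta\in\R^{n-1},\ \sigma>0.
\]
Changing variables in the weak form of $\Delta_pw$ gives $-h_s\Delta_pw=\dv_y(h_sP_\zeta)-p\,\partial_sP$, with $P$ evaluated at $\nabla h$. Since $\sigma P_\sigma=(1-p)P$, this is the same as
\begin{equation}\label{hod}
\dv\big(DP(\nabla h)\big)(y,s)=-(\Delta_pw)(y,h(y,s))\quad\text{a.e.}
\end{equation}
The matrix $D^2P$ is positive definite. Indeed, $P=\sigma G(\xi)$ with $G(\xi)=|\xi|^p/p$ and $\xi=(\zeta,1)/\sigma$, so the second derivative of $P$ in the direction $(\dot\zeta,\dot\sigma)$ is that of $G$ in the direction $(\dot\zeta,0)-\dot\sigma\xi$, divided by $\sigma$. For two such functions $h,\tilde h$ we have
\begin{equation}\label{diff}
\dv DP(\nabla\tilde h)-\dv DP(\nabla h)=\dv\big(\mathcal B\,\nabla(\tilde h-h)\big),
\end{equation}
where $\mathcal B=\int_0^1D^2P\big((1-\theta)\nabla h+\theta\nabla\tilde h\big)\,d\theta$.

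A $C^1$ weak solution of $-\Delta_pw=g\in L^\infty$ is in $W^{2,2}$ near each noncritical point, by difference quotients. So \eqref{hod} applies to $u$. Its right-hand side is then $f(s)$, a function of the independent variable alone.

\begin{lem}\label{uc}
Let $N\subset\Omega\setminus\Gamma$ be a connected open set in which $\nabla u\ne0$.
\begin{itemize}
\item[(i)] Let $\tilde u\in C(N)$ be a weak solution of $-\Delta_p\tilde u=f(\tilde u)$ in $\{\tilde u>0\}$. If $\tilde u=u$ in a nonempty open subset of $N$, then $\tilde u=u$ in $N$.
\item[(ii)] If $\partial_1u\ge0$ in $N$, then either $\partial_1u>0$ in $N$ or $\partial_1u\equiv0$ in $N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h\in C^{1,\alpha}\cap W^{2,2}$ be the transform of $u$ at $z\in N$. Differentiating \eqref{hod} in $y_j$ gives
\begin{equation}\label{lin}
\dv\big(D^2P(\nabla h)\nabla h_{y_j}\big)=0.
\end{equation}
The coefficients are H\"older continuous, so $h_{y_j}\in C^{1,\alpha}$ by \cite[Corollary 8.36]{GT}. Solving \eqref{hod} for $h_{ss}$ shows that $h_{ss}$ is bounded too. Thus $\nabla h$ is locally Lipschitz.

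(i) Let $N_0$ be the interior of $\{u=\tilde u\}$, and let $z\in N\cap\overline{N_0}$. Then $\tilde u(z)=u(z)>0$, so $\tilde u$ is a $C^{1,\alpha}$ solution near $z$, and $\nabla\tilde u(z)=\nabla u(z)$. By \eqref{hod} and \eqref{diff}, the transforms at $z$ satisfy $\dv(\mathcal B\nabla(\tilde h-h))=0$ in a ball, with $\mathcal B$ symmetric, positive definite and Lipschitz. A solution of such an equation that vanishes on an open set vanishes identically \cite{AKS,GL}. Hence $z\in N_0$, and $N_0=N$ by connectedness.

(ii) If $\partial_1u(z)=0$, we can take $y_1=x_1$. Then $h_{y_1}=-h_s\partial_1u$ is a nonpositive solution of \eqref{lin} with an interior zero. It vanishes nearby by the strong maximum principle \cite[Theorem 8.19]{GT}. So $\{\partial_1u=0\}$ is open and closed in $N$.
\end{proof}

The next lemma is a variant of V\'azquez's boundary point lemma \cite{V}. It uses the equation only at noncritical points.

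\begin{lem}\label{hopf}
Let $B$ be a ball and $w\in C^1(\overline B)$, with $w>0$ in $B$ and $w(z)=0$ for some $z\in\partial B$. Suppose that $-\Delta_pw=g(w)$ in $B\cap\{\nabla w\ne0\}$, where $g$ is a bounded Borel function. Put $\Theta(t)=\int_0^tg^-$. If $\int_0(t+\Theta(t)^{1/p})^{-1}dt=\infty$, then $\nabla w(z)\ne0$.
\end{lem}

\begin{proof}
We may take $B=B_R(0)$. Let
\[
q(t)=K\big(t+(\varepsilon+\Theta(t))^{1/p}\big),\qquad \phi'=q(\phi),\quad\phi(0)=0,
\]
and define $W_\varrho(x)=\phi(\varrho-|x|)$ on $\{R/2\le|x|\le\varrho\}$, for $R/2<\varrho\le R$. These functions are $C^{1,1}$ with nonvanishing gradient. Almost everywhere, with $q,q',g^-$ evaluated at $W_\varrho$,
\[
\begin{split}
\Delta_pW_\varrho&=(p-1)q^{p-1}q'-\tfrac{n-1}{|x|}q^{p-1}\\
&\ge\Big((p-1)K-\tfrac{2(n-1)}R\Big)q^{p-1}+\tfrac{p-1}pK^pg^-.
\end{split}
\]
Fix $K$, independent of $\varepsilon$, so large that this gives $-\Delta_pW_\varrho<g(W_\varrho)$. Since the integral diverges, we can then choose $\varepsilon>0$ with $\phi(R/2)<\min_{|x|\le R/2}w$.

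For $\varrho<R$ we have $W_\varrho<w$ on both boundary spheres. For $\varrho$ near $R/2$ this holds in the whole annulus. Suppose there is a first $\varrho<R$ at which $W_\varrho$ touches $w$. The contact point is interior, and there $\nabla w=\nabla W_\varrho\ne0$. The transforms $h$ of $w$ and $\tilde h$ of $W_\varrho$ satisfy $\tilde h\ge h$, with equality at an interior point. By \eqref{hod} and \eqref{diff}, $\dv(\mathcal B\nabla(\tilde h-h))<0$ a.e. This contradicts the strong maximum principle. Hence $w\ge W_R$, and $|\nabla w(z)|\ge q(0)>0$.
\end{proof}

We now construct the rearrangement, beginning with finite sets $E\subset\Z$. For integers $l\le r$ write $[l,r]=\{l,\dots,r\}$. A \emph{run} of $E$ is a maximal interval $[l,r]\subset E$. Shift each run to the right by
\[
d(l,r)=\med(0,\,2,\,1-l-r)=\begin{cases}2&\text{if }l+r\le-1,\\1&\text{if }l+r=0,\\0&\text{if }l+r\ge1.\end{cases}
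\]
The shifts are nonincreasing from left to right. So the shifted runs are disjoint, unless $E$ has two runs $[l,j-1]$ and $[j+1,r]$ with shifts $2$ and $0$. We then say that these two runs \emph{collide}. There is at most one such pair. After shifting, its union is $[l+2,r]$, which has one site too few. In that case define the \emph{extra site}
\[
e=r+1\quad\text{if }l+r\le0,\qquad e=l+1\quad\text{if }l+r\ge1.
\]
Let $\Phi(E)$ be the union of the shifted runs and the extra site, if there is one.

\begin{lem}\label{comb}
The map $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] $\#\Phi(E)=\#E$, and $E\subset E'$ implies $\Phi(E)\subset\Phi(E')$.
\item[(b)] If $E$ is a union of pairs $\{2k,2k+1\}$, so is $\Phi(E)$. The same holds for pairs $\{2k-1,2k\}$.
\item[(c)] If $[i-2,i]\subset E$, then $i\in\Phi(E)$. If $i\in\Phi(E)$, then $[i-2,i]$ meets $E$.
\item[(d)] If $i\in E$ and $i\ge1$, then $i\in\Phi(E)$.
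\end{itemize}
\end{lem}

\begin{proof}
(a) After shifting, the runs to the left of a colliding pair end at or before $l$, and those to its right start at or after $r+2$. So the extra site is unoccupied, and the cardinality is preserved.

Since $d$ is a nonincreasing $1$-Lipschitz function of $l+r$, an inclusion $[l,r]\subset[l',r']$ persists when each interval is moved by its own shift. For $E\subset E'$ it thus remains to show that an extra site $e$ of $E$, produced by $[l,j-1]$ and $[j+1,r]$, lies in $\Phi(E')$.

If $j\in E'$, then $\Phi(E')$ contains $[l,r]+d(l,r)$, which contains $e$. If $j\notin E'$, then $E'$ has runs $[l',j-1]$ and $[j+1,r']$ with $l'\le l$ and $r'\ge r$, and these collide too. Suppose $e=r+1$. Either $r'>r$ and $e\in[l'+2,r']$, or $r'=r$ and $l'+r'\le0$, so that $e$ is the extra site of $E'$. Suppose $e=l+1$. Either $l'<l$ and $e\in[l'+2,r']$, or $l'=l$ and $l'+r'\ge1$, so that $e$ is again the extra site of $E'$.

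(b) Each run has even length, so $l+r$ is odd and the shift is $0$ or $2$. Each gap has at least two sites, so there is no collision.

(c) All shifts lie in $\{0,1,2\}$, and an extra site is the right neighbour of a site of $E$.

(d) If a site $i$ of a run $[l,r]$ is not in the shifted run, then $l+r\le0$, $i\le l+1$ and $i\le r$. Hence $2i\le1$.
\end{proof}

Fix $\mu<0$, and let $\tau>0$ satisfy $\mu/\tau\notin\Z$. We call the hyperplanes $T_{\mu+k\tau}$, $k\in\Z$, the \emph{walls}. Let $\mathcal W$ be the group generated by the reflections in the walls, and let $\Gamma^*=\bigcup_{\gamma\in\mathcal W}\gamma(\Gamma)$. The orbits of $\mathcal W$ are the sets $\{(t_i,x'):i\in\Z\}$, where $\theta\in[0,\tau]$ and
\[
t_i=t_i(\theta)=\begin{cases}\mu+(i-1)\tau+\theta&\text{for odd }i,\\ \mu+i\tau-\theta&\text{for even }i.\end{cases}
\]
Thus $t_i\le t_{i+1}$, $t_{i-2}=t_i-2\tau$ and $t_{1-i}=2\mu-t_i$. On orbits outside $\Gamma^*$, put $u^i(\theta,x')=u(t_i(\theta),x')$. Choose $L$ such that $u^i\equiv0$ for $|i|>L$, and define
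\begin{equation}\label{defv}
v(t_i,x')=v^i(\theta,x')=\max\Big\{\min_{j\in A}u^j(\theta,x'):\ A\subset[-L,L],\ i\in\Phi(A)\Big\},
\end{equation}
with $\max\emptyset=0$. By the monotonicity of $\Phi$,
\begin{equation}\label{levels}
\{i:v^i>s\}=\Phi(E_s),\qquad\text{where }E_s=\{i:u^i>s\},\quad s\ge0.
\end{equation}

\begin{lem}\label{rearr}
The function $v$ is well defined, continuous and of class $W^{1,p}_{\rm loc}$ in $\R^n\setminus\Gamma^*$, and it vanishes outside $\Omega$. Moreover:
\begin{itemize}
\item[(i)] $(v^i)_i$ is a permutation of $(u^i)_i$ at each point, and $\sum_i|\nabla v^i|^p=\sum_i|\nabla u^i|^p$ a.e.
\item[(ii)] $v\ge u$ in $\{x_1\ge\mu\}$. Wherever $v\ne u$, both are at most $M:=\sup_{\{x_1\le\mu\}}u<\infty$.
\item[(iii)] For $x\in\cC$, $v(x)$ lies between the minimum and the maximum of $u$ on the segment from $x-2\tau e_1$ to $x$.
\end{itemize}
\end{lem}

\begin{proof}
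Between two consecutive walls, \eqref{defv} is a finite combination of maxima and minima of continuous Sobolev functions. For $\theta=0$ we have $t_{2k}=t_{2k+1}$, so $E_s$ is a union of pairs $\{2k,2k+1\}$. Lemma \ref{comb}(b) gives $v^{2k}=v^{2k+1}$. Likewise $v^{2k-1}=v^{2k}$ for $\theta=\tau$. So the pieces agree on the walls, which proves the regularity.

The indices with $(t_i,x')\in\Omega$, if any, form an interval $[l,r]\supset E_0$. If $l+r\le0$, then $t_r\le t_{r+1}\le t_{1-l}<-t_l$, and $(A_\Omega)$ would give $(t_{r+1},x')\in\Omega$, which is false. So $l+r\ge1$ and $\Phi(E_0)\subset\Phi([l,r])=[l,r]$. Hence $v=0$ outside $\Omega$.

The first part of (i) follows from \eqref{levels} and Lemma \ref{comb}(a). For each permutation $\pi$ of $[-L,L]$, we have $\nabla v^i=\nabla u^{\pi(i)}$ a.e. on the set where $v^i=u^{\pi(i)}$ for all $i$. This gives the second part.

Lemma \ref{comb}(d) gives $v^i\ge u^i$ for $i\ge1$. For $s\ge M$ the set $E_s$ contains only positive integers, so $\Phi(E_s)=E_s$. This proves (ii). Finally, (iii) follows from Lemma \ref{comb}(c).
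\end{proof}

By strict convexity, the quantity
\[
D(\tilde\xi,\xi)=\tfrac1p|\tilde\xi|^p-\tfrac1p|\xi|^p-|\xi|^{p-2}\xi\cdot(\tilde\xi-\xi)
\]
is positive for $\tilde\xi\ne\xi$. The following estimate is the only place where the singular set has to be cut off.

\begin{lem}\label{energy}
For fixed $\mu<0$,
\[
\int_\Omega D(\nabla v,\nabla u)\,dx=o(\tau)\qquad\text{as }\tau\to0,\ \mu/\tau\notin\Z.
\]
\end{lem}

\begin{proof}
Put $w=v-u$. By Lemma \ref{rearr}(ii), $w$ and $f(u)w$ are bounded.

\emph{Step 1: for fixed $\tau$, we have $\int D(\nabla v,\nabla u)\le-\int f(u)w$.}
Since $T_0$ is not a wall, there is a closed slab $S=\{|x_1|\le\varrho\}$ that meets no wall. Outside $S$ we have $\nabla u\in L^p$. At each point of $S\cap\{w\ne0\}$, $v$ equals $0$ or one of finitely many functions $u\circ\gamma$ with $\gamma\in\mathcal W\setminus\{\mathrm{id}\}$. These functions lie in $W^{1,p}(S)$, because $\gamma(S)\cap T_0=\emptyset$. Thus $\min\{|\nabla u|,|\nabla v|\}\in L^p(\{w\ne0\})$. Young's inequality gives $|\xi|^p\le C\big(D(\tilde\xi,\xi)+\min\{|\xi|,|\tilde\xi|\}^p\big)$, and therefore
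\begin{equation}\label{absorb}
\int_{\{w\ne0\}}\psi^p|\nabla u|^p\le C_\tau+C\int_\Omega\psi^pD(\nabla v,\nabla u)\qquad\text{whenever }0\le\psi\le1.
\end{equation}

Let $\psi_k=\prod_{\gamma\in\mathcal W}(1-\eta_k\circ\gamma)$, a locally finite product. It is $\mathcal W$-invariant and vanishes near $\Gamma^*$. Also $\psi_k\to1$ a.e. and $\|\nabla\psi_k\|_{L^p(\Omega)}\to0$. Invariance and Lemma \ref{rearr}(i) give $\int\psi_k^p|\nabla v|^p=\int\psi_k^p|\nabla u|^p<\infty$. By Lemma \ref{test} we may test with $w\psi_k^p$, and we obtain
\[
\begin{split}
I_k:=\int_\Omega\psi_k^pD(\nabla v,\nabla u)&=-\int_\Omega\psi_k^p|\nabla u|^{p-2}\nabla u\cdot\nabla w\\
&=-\int_\Omega f(u)w\psi_k^p+p\int_\Omega w\psi_k^{p-1}|\nabla u|^{p-2}\nabla u\cdot\nabla\psi_k.
\end{split}
\]
By H\"older's inequality and \eqref{absorb}, the last term is at most $C_\tau\|\nabla\psi_k\|_{L^p(\Omega)}(1+I_k)$. We absorb $I_k$, let $k\to\infty$ and apply Fatou's lemma.

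\emph{Step 2: $\int f(u)w=o(\tau)$.}
Almost every line lies in $\cC$ and has $u(\cdot,x')\in W^{1,1}(\R)$. Fix such a line. By Lemma \ref{rearr}(iii),
\begin{equation}\label{small}
\frac{|w(t,x')|}{2\tau}\le\frac1{2\tau}\int_{t-2\tau}^t|\partial_1u|\,dx_1,
\end{equation}
and the right-hand side tends to $|\partial_1u|$ in $L^1(\R)$. In particular $\int|w|\,dx_1=O(\tau)$, and $w\to0$ uniformly on the line.

Let $g$ be continuous and $F(s)=\int_0^sg$. Lemma \ref{rearr}(i) gives $\int(F(v)-F(u))\,dx_1=0$, so $\int g(u)w\,dx_1=o(\tau)$. Together with \eqref{small}, this yields
\[
\limsup_{\tau\to0}\frac1\tau\Big|\int_\R f(u)w\,dx_1\Big|\le2\int_\R|f-g|(u)\,|\partial_1u|\,dx_1.
\]
The image of $|\partial_1u|\,dx_1$ under $u$ is a finite Borel measure, and continuous functions are dense in its $L^1$ space. So the upper limit is zero.

It remains to find a bound that is integrable in $x'$. On the line, $\int w\,dx_1=0$, and $w^-$ vanishes for $x_1\ge\mu$. By \eqref{small},
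\[
\frac1\tau\int_\R|f(u)w|\,dx_1\le\frac2\tau\sup_{[0,M]}|f|\int_{-\infty}^\mu w^-\,dx_1\le4\sup_{[0,M]}|f|\int_{-\infty}^\mu|\partial_1u|\,dx_1.
\]
This is integrable in $x'$ by Lemma \ref{test}, since $\mu<0$. Dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{mainbis}}\label{proofs}

For $x'\notin\Gamma'$ and $s>0$, we call a connected component $(a,b)$ of $\{t:u(t,x')>s\}$ a \emph{chord} at level $s$. Its \emph{centre} is $(a+b)/2$. Its endpoints $(a,x')$ and $(b,x')$ lie in $\Omega$. The chord is \emph{regular} if $\partial_1u\ne0$ at both endpoints. By the implicit function theorem, a regular chord extends to a $C^1$ family of regular chords, parametrized by the nearby values of $(x',s)$.

Our aim is to show that every chord has centre $0$. The three lemmas below do not use $(H_m)$.

\begin{lem}\label{local}
Suppose that $\partial_1u\ne0$ at one endpoint of a chord with centre $c$. Then the chord is regular, all nearby chords of its family have centre $c$, and $u=u_c$ near both endpoints.
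\end{lem}

\begin{proof}
\emph{Step 1.} Let $(a,b)$ be a regular chord at level $s_0$ over $z'$, with centre $\mu<0$, and put $z=(a,z')$. We claim that $\nabla u(z)=\nabla u_\mu(z)$.

Choose $0<\delta<(b-a)/4$ and $\kappa>0$ such that the following holds for $(x',s)$ near $(z',s_0)$. We have $\partial_1u(t,x')\ge\kappa$ for $|t-a|\le2\delta$, and the set $\{t\in[a-2\delta,b+2\delta]:u(t,x')>s\}$ is an interval $(\alpha,\beta)$ with $|\alpha-a|<\delta$ and $|\beta-b|<\delta$.

Let $N$ be a small ball about $z$, and let $v$ be the rearrangement \eqref{defv} for this $\mu$ and small $\tau$. Take $x=(t_i,x')\in N$ and $s$ near $s_0$. The indices $j$ with $t_j\in(\alpha,\beta)$ form a run $[l,r]$ of $E_s$. The points of all other runs lie outside $[a-2\delta,b+2\delta]$. For small $\tau$ these runs neither collide with $[l,r]$ nor reach the site $i$. Hence $v(x)>s$ if and only if
\[
i\ge l+d(l,r)=\med(l,\,l+2,\,1-r).
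\]
The inequalities $i\ge l$, $i\ge l+2$ and $i\ge1-r$ say, respectively, that $u(x)$, $u(x-2\tau e_1)$ and $u_\mu(x)$ exceed $s$. These three values are close to $s_0$, so
\[
v(x)=\med\big(u(x),\,u(x-2\tau e_1),\,u_\mu(x)\big)\qquad\text{in }N.
\]
In particular, $v=u_\mu$ in the open set $N_\tau=\{x\in N:0<u-u_\mu<\kappa\tau\}$.

Suppose the claim is false. Then $u-u_\mu$ vanishes at $z$ with nonzero gradient, so $|N_\tau|\ge c_0\tau$ for some $c_0>0$ and all small $\tau$. Also $D(\nabla u_\mu,\nabla u)\ge c_1>0$ in $N$, if $N$ is small enough. Thus $\int D(\nabla v,\nabla u)\ge c_0c_1\tau$, contrary to Lemma \ref{energy}. This proves the claim. Applying it to $u_0=u\circ R_0$ gives the same conclusion for positive centres.

\emph{Step 2.} Consider the family $(a(x',s),b(x',s))$ through any regular chord. We have $\partial_sa=1/\partial_1u$ and $\nabla_{x'}a=-\nabla_{x'}u/\partial_1u$ at the left endpoint, and similarly for $b$. So Step 1 says that $\nabla(a+b)=0$ wherever $a+b\ne0$. Then $(a+b)^2$ is locally constant, and so is $a+b$. This means that $u=u_c$ near the endpoints.

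\emph{Step 3.} Let $(a,b)$ be any chord, at level $s$. By Sard's theorem in one variable, there are regular values $s_k\downarrow s$ of $u(\cdot,x')$. The chords $(a_k,b_k)$ at level $s_k$ that contain $(a+b)/2$ are regular and increase to $(a,b)$. Step 2 gives $\partial_1u(a_k,x')=-\partial_1u(b_k,x')$. In the limit, $\partial_1u(a,x')=-\partial_1u(b,x')$. So if one of these is nonzero, the chord is regular.
\end{proof}

\begin{lem}\label{ridge}
Let $z\in\Omega\cap\cC$ satisfy $\partial_1u(z)=0$ and $\nabla u(z)\ne0$. Then $(z_1-x_1)\,\partial_1u(x)>0$ for all $x$ near $z$ with $x_1\ne z_1$. In particular, $z$ is a strict local maximum of $u$ on its line.
\end{lem}

\begin{proof}
Let $N\subset\Omega\cap\cC$ be a ball centred at $z$ in which $\nabla u\ne0$. Let $\mathcal G$ be the set of maps $\gamma(x)=(\pm x_1+t,x')$, $t\in\R$, such that $u\circ\gamma=u$ in $N$. By Lemma \ref{uc}(i), such a map belongs to $\mathcal G$ as soon as $u\circ\gamma=u$ in a nonempty open subset of $N$.

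The set $\mathcal G$ is compact, because $u$ is continuous in $\cC$, positive in $N$ and zero for large $|x_1|$. Choose $\gamma_0\in\mathcal G$ that minimizes the first coordinate of $\gamma_0(z)$. Replacing $z$ and $N$ by $\gamma_0(z)$ and $\gamma_0(N)$ changes neither the hypothesis nor the conclusion. We may therefore assume that
\begin{equation}\label{left}
\gamma(z)_1\ge z_1\qquad\text{for all }\gamma\in\mathcal G.
\end{equation}
Then $\partial_1u$ cannot vanish identically in a ball contained in $N$, since otherwise small translations to the left would belong to $\mathcal G$.

Let $y\in N$ with $\partial_1u(y)<0$. Then $y$ is the right endpoint of a chord, with centre $c(y)<y_1$. Lemma \ref{local} gives $R_{c(y)}\in\mathcal G$, so by \eqref{left}
\[
z_1\le c(y)<y_1.
\]
Consequently $\partial_1u\ge0$ in $N\cap\{x_1<z_1\}$, and the inequality is strict there by Lemma \ref{uc}(ii). Since $\partial_1u(z)=0$, Lemma \ref{uc}(ii) also provides points $y^k\to z$ with $\partial_1u(y^k)<0$. Then $c(y^k)\to z_1$, so $R_{z_1}\in\mathcal G$. This gives $\partial_1u<0$ in $N\cap\{x_1>z_1\}$.
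\end{proof}

We now compare chords on different lines. Let $B'\subset\R^{n-1}\setminus\Gamma'$ be a ball, and let $t_*\in\R$ and $\bar s>0$ be such that $u(t_*,x')>\bar s$ for all $x'\in B'$. For $x'\in B'$ and $0<s<\bar s$, let $(a(x',s),b(x',s))$ be the chord at level $s$ that contains $t_*$, and let $c(x',s)$ be its centre. As $s$ decreases, these chords increase, and each is the union of those at higher levels. Hence $c(x',\cdot)$ is right-continuous. As $s\downarrow0$ they exhaust the section of $\Omega$, so $(A_\Omega)$ gives
\begin{equation}\label{bottom}
\lim_{s\downarrow0}c(x',s)=0.
\end{equation}
On $\R\times B'$ define the continuous function
\[
U(x)=\min\Big\{\bar s,\ \min_{0\le\theta\le1}u\big((1-\theta)x_1+\theta t_*,\,x'\big)\Big\}.
\]
Then $\{t:U(t,x')>s\}=(a(x',s),b(x',s))$. Put $O=\{0<U<\bar s\}$.

\begin{lem}\label{centre}
The function $U$ belongs to $C^1(O)$, and the following hold.
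\begin{itemize}
\item[(i)] If $x\in O$ and $\nabla U(x)\ne0$, then $U=u$ near $x$, and $c$ is constant near $(x',U(x))$.
\item[(ii)] If $x\in O$, $\nabla U(x)=0$ and $U(x)=u(x)$, then $\nabla u(x)=0$.
\item[(iii)] $c(x',s)$ does not depend on $x'\in B'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in O$. We take $x_1<t_*$, the other case being symmetric. Let $\mathcal M$ be the set of points on the segment from $x$ to $(t_*,x')$ where $u=U(x)$. It does not contain $(t_*,x')$. A point of $\mathcal M$ other than $x$ is a local minimum of $u$ on its line. By Lemma \ref{ridge} it is a critical point of $u$.

If $x\in\mathcal M$, then Lemma \ref{ridge} shows that either $\nabla u(x)=0$ or $\partial_1u(x)>0$. In the second case $\mathcal M=\{x\}$. Otherwise the chord starting at $x$ would end at a critical point, contrary to Lemma \ref{local}. So there are two possibilities.

\emph{Case A: $\mathcal M=\{x\}$ and $\partial_1u(x)>0$.} Then $U=u$ near $x$, and $x_1=a(x',U(x))$. By Lemma \ref{local}, $c$ is constant near $(x',U(x))$. The other endpoint $x^*=R_c(x)$ is in the mirror image of Case A, and $U=U\circ R_c$ near $x$.

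\emph{Case B: $\nabla u=0$ on $\mathcal M$.} Near $x$, $U$ is the minimum over $\theta$ of a compact family of $C^1$ functions. As $y\to x$, the minimizing parameters for $y$ accumulate only at minimizing parameters for $x$, and for those the gradient at $x$ is zero. Hence $U(y)-U(x)=o(|y-x|)$, that is, $\nabla U(x)=0$.

Case A holds on an open set. If points $y^k$ in Case A converge to a point $x$ in Case B, then $u(x)=U(x)$. So $x\in\mathcal M$, and $\nabla U(y^k)=\nabla u(y^k)\to0$. This proves that $U\in C^1(O)$, together with (i) and (ii).

For (iii), let $\chi\in C_c((0,\bar s))$ and $X(s)=\int_0^s\chi$. Then $X(U)\in C^1(\R\times B')$, and it vanishes for large $|x_1|$. By Fubini's theorem,
\[
J(x'):=\int_\R\sgn(t-t_*)\,X(U(t,x'))\,dt=2\int_0^{\bar s}\chi(s)\big(c(x',s)-t_*\big)\,ds.
\]
For $j\ge2$,
\[
\partial_jJ(x')=\int_{t_*}^\infty\chi(U)\,\partial_jU\,dt-\int_{-\infty}^{t_*}\chi(U)\,\partial_jU\,dt.
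\]
Only points in Case A contribute. On the line, $x\mapsto x^*$ is a bijection from such points on the left of $t_*$ to those on the right. Locally it is a reflection, so it preserves length, and it also preserves $U$ and $\partial_jU$. The two integrals are therefore equal, and $J$ is constant in $B'$.

Since $\chi$ is arbitrary, for any $x',y'\in B'$ we have $c(x',s)=c(y',s)$ for a.e. $s$. By right-continuity this holds for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbis}]
Suppose first that every chord has centre $0$. Then on each line in $\cC$, every superlevel set of $u$ is empty or a symmetric interval. So $u$ is even in $x_1$ and nondecreasing for $x_1<0$ on these lines. By density, the same holds in $\Omega\setminus\Gamma$. If $\partial_1u$ vanished at a noncritical point of $\Omega\cap\{x_1<0\}$, it would vanish in a ball by Lemma \ref{uc}(ii). That ball meets $\cC$, which contradicts Lemma \ref{ridge}. Thus \eqref{S} holds.

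Now suppose that some chord, at level $s_0$ over $z'$, has nonzero centre. Choose $t_*$ in this chord, $\bar s\in(s_0,u(t_*,z'))$, and a small ball $B'$ about $z'$, so that Lemma \ref{centre} applies. Write $c(s)=c(x',s)$. Since $c(s_0)\ne0$, \eqref{bottom} shows that there is $m\in(0,s_0]$ such that $c$ is not constant in any neighbourhood of $m$. By Lemma \ref{centre}(i),
\begin{equation}\label{flat}
\nabla U=0\qquad\text{on }\{U=m\}.
\end{equation}
For each $x'\in B'$ we have $u=U=m$ at the point $(a(x',m),x')$. By Lemma \ref{centre}(ii), this is a critical point of $u$.

It remains to show that $(H_m)$ fails. Take a small ball about $(t_*,z')$ on whose closure $U>m$, and slide it in the direction $-e_1$ until it first touches $\{U=m\}$. Take another small ball, centred on the same line and far to the left, where $U=0$. Slide it in the direction $e_1$ until it first touches $\{U=m\}$. Replace both by smaller balls, internally tangent at the contact points. We obtain balls $B^\pm$ with closures in $O$, such that $\pm(U-m)>0$ in $B^\pm$ and $U=m$ at a point of $\partial B^\pm$.

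By Lemma \ref{centre}(i), $-\Delta_pU=f(U)$ in $O\cap\{\nabla U\ne0\}$. Apply Lemma \ref{hopf} in $B^+$ with $w=U-m$ and $g(t)=f(m+t)$, and in $B^-$ with $w=m-U$ and $g(t)=-f(m-t)$. In view of \eqref{flat}, both integrals in $(H_m)$ must converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\ge0$, the first integral in $(H_m)$ is $\int_0dt/t=\infty$ for every $m$. So \eqref{S} follows from Theorem \ref{mainbis}.

For the last assertion we use \cite[Theorem 2.1]{CM}: if $\Delta_pu\in L^2_{\rm loc}$, then $V=|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}$. It follows that $f(u)=-\dv V=0$ a.e. on $\{\nabla u=0\}$. If $f>0$ on $(0,\infty)$, this set must have measure zero.
\end{proof}

We close with two remarks on the sharpness of the assumptions.

\begin{rem}\label{remcap}
Let $\Omega$ be smooth and satisfy $(A_\Omega)$, and let $\Gamma\subset\Omega\cap T_0$ be any compact set of positive $p$-capacity. The function $u\in W_0^{1,p}(\Omega\setminus\Gamma)$ with $-\Delta_pu=1$ solves \eqref{P}, but it does not satisfy \eqref{S}. Indeed, \eqref{S} would give $u\ge\delta>0$ a.e. in a neighbourhood of $\Gamma$. Let $0\le\eta\le1$ be a cut-off function supported in that neighbourhood and equal to $1$ near $\Gamma$. Then $\eta=\min\{\eta,u/\delta\}\in W_0^{1,p}(\Omega\setminus\Gamma)$. Subtracting from $\eta$ its approximations in $C_c^\infty(\Omega\setminus\Gamma)$ shows that $\Gamma$ has zero capacity, a contradiction.
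\end{rem}

\begin{rem}\label{remexp}
The following is a variant of a known example, see \cite[Example 1.1]{BT}. For $\nu>\frac p{p-1}$, the function
\[
u(x)=1-(|x|-3)_+^\nu+\big(1-|x-e_1|^{p/(p-1)}\big)_+^\nu
\]
is a nonsymmetric solution of \eqref{P} in $B_4(0)$ with $\Gamma=\emptyset$. A direct computation shows that the corresponding $f$ is continuous, satisfies $(H_m)$ for all $m\ne1$, and obeys $|f(s)|\le C|s-1|^{p-1-p/\nu}$. Since $\nu$ can be arbitrarily large, the exponent $p-1$ in the conditions after Theorem \ref{mainbis} cannot be lowered, even at a single level.
\end{rem}

\end{document}
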